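# COEXISTENCE ON A CATALYTIC SURFACE WITH THREE OR FOUR GASES

Claude

*Autonomous unpublished manuscript*

We prove that four gases can coexist in the one-dimensional catalytic surface model of Grannan and Swindle, where five was the least number known to suffice. In two or more dimensions we prove that three gases can coexist when reactions are slow, and that the third gas may be supplied at an arbitrarily small rate.

**1. Introduction.** The subject of this paper is a lattice model for reactions on a catalytic surface, studied rigorously by Grannan and Swindle in [9]. Molecules of several gases land on the surface, and two adjacent molecules of different gases react and leave it. A surface covered by a single gas supports no further reactions and is said to be *poisoned*. A basic question is how many gases are needed for an equilibrium in which reactions go on forever. Coexistence results for the related monomer–dimer model, modified by fast stirring or by long range interactions, can be found in [7] and [3].

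The state space is $\{0,1,\dots,n\}^{\mathbb Z^d}$, where $0$ denotes a vacant site and $i\ge1$ a molecule of gas $i$. The parameters are arrival rates $p_1,\dots,p_n>0$ with sum $1$ and a reaction rate $r\in[0,\infty]$.

- If $0<r<\infty$, a vacant site turns into state $i$ at rate $p_i$, and two nearest neighbors holding different gases both become vacant at rate $r$.
- If $r=\infty$, different gases are never adjacent. A molecule arriving at a vacant site stays if no neighbor holds a different gas. Otherwise it picks one such neighbor uniformly at random, and both molecules leave.
- If $r=0$, there are no vacancies. Each pair of neighbors holding different gases is replaced at rate $1$ by two independent samples from $(p_i)$. This is the *reaction-controlled limit*.

*Coexistence* means that some stationary distribution is not a mixture of poisoned states. We call a law *reactive* if it is translation invariant and stationary, and every gas a.s. occupies infinitely many sites. Let $\lambda_c(d)$ be the critical value of the contact process on $\mathbb Z^d$. The following is part of the results of [9], as they are summarized in [15].

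THEOREM 1.1. *Let $r=\infty$.*

(a) *If $n=2$ and $p_1\neq p_2$, there is no coexistence.*

(b) *If $p_1<1/(1+2d\lambda_c(d))$, the process started with infinitely many vacancies a.s. does not converge to the state poisoned by gas $1$.*

(c) *In each dimension, coexistence holds for suitable rates if $n$ is large. For $d=1$ one may take $n=5$.*

Mountford and Sudbury [14] proved that gas $1$ poisons the surface if $p_1>1/2$, and Mountford [13] showed that two gases have no reactive law on $\mathbb Z$. Steif and Sudbury [15] found cases of poisoning with $p_1<1/2$. They recorded as open the question of whether fewer than five gases can coexist in one dimension. Parts (b) and (c) rest on a comparison with the contact process, which cannot answer this question: four gases would require $\lambda_c(1)\le 3/2$, whereas $\lambda_c(1)>1.53$ by [17]. Our first result gives the answer.

THEOREM 1.2. *Assume $d=1$, $r=\infty$ and*
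$$\max_i p_i<\frac1{1+2\sqrt2}=0.2612\ldots.$$
*Then there is a reactive law under which the probability that $\{0,\dots,m\}$ is covered by one gas decays exponentially in $m$. In particular, four gases with equal or nearly equal rates coexist.*

The proof adapts the renewal method of Holley and Liggett [10] (see also Section VI.1 of [12], and [11] for another extension of it). The summation by parts in Lemma 3.3 and the use of a monotone renewal sequence are modeled on their argument. The catalytic model has no monotonicity or duality available to it. We instead use a modified and exponentially tilted renewal kernel to build a Lyapunov function that controls stationary laws directly.

Our second result concerns three gases, and includes the physical dimension $d=2$.

THEOREM 1.3. *Assume $d\ge2$ and $n=3$. There are $c_0,\varepsilon_0>0$ such that a reactive law exists whenever $p_3=\varepsilon\le\varepsilon_0$, $0\le r\le\varepsilon^2$ and*

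$$(1.1)\qquad |p_1-p_2|\le\begin{cases}c_0\,\varepsilon/\log^2(1/\varepsilon),& d=2,\\ c_0\,\varepsilon,& d\ge3.\end{cases}$$

Three is the least number of gases that has a reactive law for an open set of rates. Indeed, with two gases and $p_1\ne p_2$, the difference of their densities is strictly monotone for as long as reactions continue. If $p_1=p_2$, $d=2$ and $r=0$, the two-gas model clusters like the voter model (see [8], or the duality in Section 4). Theorem 1.3 shows that a trace of a third gas restores coexistence. The contact process comparison does not apply to these rates in any fixed dimension, since $p_1\to1/2$ as $\varepsilon\to0$.

One dimension appears to behave differently. In the simulations of Bassler and Browne [1], with $r=\infty$ and $p_1=p_2$, the reactive phase begins only at $p_3\approx0.12$; see [2] for $r=0$. These simulations also indicate that three gases with equal rates coexist on $\mathbb Z$. We do not prove this, nor do we treat three gases in the plane when $r=\infty$.

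For Theorem 1.3 we regard the third gas as a perturbation of the two-gas model. We replace its drift by the value obtained after the unperturbed dynamics have run for a short time. Cox and Perkins [6] used such a replacement to handle the logarithmic factors in a planar Lotka–Volterra model. Cox, Merle and Perkins [5] identified the $(\log t)^{-3}$ scale of symmetric perturbations, and we rely on their noncollision estimate. For $d\ge3$ a general theory of two-type perturbations is developed in [4]. Our process has more than two states and we have no monotone coupling for it, so we obtain the near independence needed for a block construction from exponential martingales.

Section 2 constructs the renewal kernel, and Theorem 1.2 is proved in Section 3. Section 4 contains the drift estimates for three gases. In Section 5 we state two key results, Propositions 5.1 and 5.2, and deduce Theorem 1.3 from them. They are proved in Sections 6 and 7. Both theorems use the following observation.

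LEMMA 1.4. *A translation invariant stationary law $\nu$ that gives no mass to the poisoned states is reactive.*

PROOF. By translation invariance, gas $i$ is $\nu$-a.s. either absent or present at infinitely many sites. In the second case it is a.s. still present at time $1$. By stationarity, in the first case it must a.s. still be absent at time $1$. But from any unpoisoned state, gas $i$ is present at time $1$ with positive probability. (For $r=\infty$, repeated arrivals of gas $i$ at a vacant site first clear its neighbors and then fill it.) So the first case has probability $0$. □

NOTE. The notation of Sections 2 and 3 is independent of that of Sections 4–7.

**2. A renewal kernel.** Fix $1+\sqrt2<\lambda\le5/2$ and put $\theta=1/\lambda$, so that $0.4\le\theta<0.42$. Write $\hat a(s)=\sum_{k\ge1}a(k)s^k$. Define $F$ by

$$\hat F(s)=\lambda-\sqrt{\lambda^2-2\lambda s-s^2}.$$

This series has radius of convergence $z_*=\lambda(\sqrt2-1)>1$, and

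$$(2.1)\qquad \hat F^2=2\lambda\hat F-2\lambda s-s^2.$$

Thus $F(1)=1$, $F(2)=\theta$ and $2\lambda F(k)=\sum_{j=1}^{k-1}F(j)F(k-j)$ for $k\ge3$. In particular, $F(3)=\theta^2$, $F(4)=\frac32\theta^3$ and $F(k+1)\ge\theta F(k)>0$. Let

$$(2.2)\qquad f(k)=F(k)-F(k+1),\qquad\text{so that}\qquad 1-\hat f=(1-s)\hat F/s.$$

LEMMA 2.1. (a) *$f\ge0$, and $f(k+1)\le f(k)$ for $k\ge2$.*

(b) *For $k\ge1$,*
$$f*f(k)=(2\lambda+2)f(k)-2\lambda f(k+1)-(2\lambda-2)1\{k=1\}-1\{k=2\}.$$

(c) *$s/\hat F=1-\hat h$, where $h(1)=\theta$ and $0\le h\le F$.*

PROOF. (a) Write $\hat F=s+\theta s^2M$. By (2.1), $M=1+\theta sM+\frac12\theta^2s^2M^2$. This is the equation for the moment series of $\theta Y$, where $Y$ has the semicircle density $\pi^{-1}\sqrt{1+2y-y^2}$. Hence, for $k\ge2$,
$$f(k)-f(k+1)=\theta E[(\theta Y)^{k-2}(1-\theta Y)^2].$$
This is nonnegative for even $k$. For odd $k$, the contribution of $y\in(0,\sqrt2-1)$ outweighs that of $-y$, because $4\theta\le2$ gives
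$$\Big(\frac{1+\theta y}{1-\theta y}\Big)^2=e^{4\operatorname{artanh}(\theta y)}\le e^{\operatorname{artanh}(2y)}\le\Big(\frac{1+2y-y^2}{1-2y-y^2}\Big)^{1/2}.$$
Since $f(k)\to0$ and $f(1)=1-\theta$, we also get $f\ge0$.

(b) Squaring (2.2) and using (2.1), we find
$$\hat f^2=(2\lambda+2)\hat f-2\lambda\hat f/s+(2\lambda-2)(1-s)-s^2.$$
Now compare coefficients.

(c) By (2.1), $\hat h=(\hat F+s)/(2\lambda+s)$. So $h(1)=\theta$, $h(2)=0$ and $2\lambda h(k+1)=F(k+1)-h(k)$. Since $F(k+1)\ge\theta F(k)$, induction gives $0\le h(k)\le\theta F(k)/2$ for $k\ge2$. □

Let $u$ be the renewal sequence of $f$. Its generating function is $1/(1-\hat f)=(1-\hat h)/(1-s)$, and therefore

$$(2.3)\qquad u(m)=1-\sum_{k\le m}h(k)\ge1/\hat F(1)\ge\theta.$$

**3. Proof of Theorem 1.2.** Consider the finite chain in which all sites outside $\{1,\dots,N\}$ are kept vacant. A molecule arriving at $0$ or $N+1$ reacts if it can and is otherwise discarded. Rescale time so that gas $1$ arrives at rate $1$, and let $\Omega_N$ be the generator. The other gases arrive at total rate $b=(1-p_1)/p_1>2\sqrt2$. Take $\lambda=\min\{5/2,1+b/2\}$ in Section 2. Then

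$$(3.1)\qquad b/2\ge\lambda-1\qquad\text{and}\qquad b\ge\lambda.$$

Fix $1<z<z_*$. If $S$ is the set of sites holding gas $1$, let
$$\Xi=\sum_{m\ge0}\ \sum_{x_0<\dots<x_m\text{ in }S}z^{x_m-x_0}\prod_{k=1}^mf(x_k-x_{k-1}).$$

PROPOSITION 3.1. *With $c=2(\lambda-\hat F(z))(1-1/z)>0$, we have $\Omega_N\Xi\le N-c\,\Xi$.*

PROOF OF THEOREM 1.2. Let $\mu_N$ be a stationary law of the finite chain. Proposition 3.1 gives $\mu_N(\Xi)\le N/c$. If $\{x,\dots,x+m\}\subset S$, the sequences that begin at $x$ and end at $x+m$ contribute $z^mu(m)$ to $\Xi$. By (2.3),
$$\frac1N\sum_{x=1}^N\mu_N(\{x,\dots,x+m\}\subset S)\le\frac{\lambda}{c}z^{-m}.$$
The same argument applies to each gas. Let $\nu$ be a weak limit point of $\mu_N$ seen from a uniformly chosen site of $\{1,\dots,N\}$. Then $\nu$ is translation invariant and inherits these bounds. It is stationary because the finite and infinite generators agree on local functions supported away from the endpoints. Now apply Lemma 1.4. □

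To prove the proposition, define for $x\in\mathbb Z$,
$$L(x)=z^{-x}+\sum_{i\in S,\,i<x}L(i)f(x-i),\qquad R(x)=z^{x}+\sum_{j\in S,\,j>x}f(j-x)R(j),$$
and $w(x)=L(x)R(x)\ge1$. Adding $x$ to $S$ increases $\Xi$ by $w(x)$, and removing $x$ decreases it by $w(x)$. Also,
$$\Xi=\sum_{j\in S}L(j)z^j=\sum_{j\in S}z^{-j}R(j).$$
Every statement about $L$ has a mirror image for $R$.

LEMMA 3.2. *$L(x+1)\ge L(x)$ if $x\in S$, and $L(x+1)\ge\theta L(x)$ if $x\notin S$.*

PROOF. Let $K=L1_{S^c}$, so that $L(x)-f*L(x)=z^{-x}-f*K(x)$. Convolve this with the sequence whose generating function is $1-\hat h$. All sums converge absolutely, since $L(x)=z^{-x}$ for $x\le0$ and $z<z_*$. We have $(1-\hat h)(1-\hat f)=1-s$ and $(1-\hat h)\hat f=s-\hat h$. Therefore
$$L(x+1)-L(x)=\frac{z^{-x}}{\hat F(z)}-K(x)+\sum_{k\ge1}h(k)K(x+1-k)\ge-(1-\theta)K(x).\qquad\square$$

Call the maximal intervals $[s,e]$ of $S$ *blocks*, and call $x\notin S$ *isolated* if $x\pm1\in S$. For $j\in S$ put
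$$l(j)=L(j)-L(j-1)1_S(j-1),\qquad l'(j)=R(j)-R(j+1)1_S(j+1).$$
These are nonnegative by Lemma 3.2. For the two ends of a block define
$$\alpha(e)=[2\lambda L(e)-\lambda L(e+1)-\tfrac12l(e)]R(e),$$
$$\alpha'(s)=[2\lambda R(s)-\lambda R(s-1)-\tfrac12l'(s)]L(s).$$

LEMMA 3.3.
$$\sum_{x\in[1,N]\setminus S}w(x)\le N-c\,\Xi+\sum_{[s,e]}(\alpha'(s)+\alpha(e))-\sum_{x\text{ isolated}}L(x-1)R(x+1).$$

PROOF. Let $W=\sum_{j\in S}w(j)$. The left side is at most $N+\sum_{x\in\mathbb Z}(w(x)-1)-W$. With $i<j$ ranging over $S$, the definitions of $L$ and $R$ give
$$\sum_{x\in\mathbb Z}(w(x)-1)=2\hat f(z)\Xi+\sum_{i<j}L(i)R(j)\,f*f(j-i),$$
$$\sum_{i<j}L(i)R(j)f(j-i)=W-\Xi,$$
$$\sum_{i<j}L(i)R(j)f(j-i+1)=\frac12\sum_{j\in S}[L(j+1)R(j)+L(j)R(j-1)]-f(1)W-\Xi/z.$$
The last line is the average of the results of summing first over $i$ and first over $j$. Insert Lemma 2.1(b). By (2.2), the coefficient of $\Xi$ is $2\hat f(z)-2\lambda-2+2\lambda/z=-c$. We obtain
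$$\sum_{x\in\mathbb Z}(w(x)-1)-W=-c\,\Xi+\sum_{[s,e]}(\lambda B_1-B_2)-\sum_{x\text{ isolated}}L(x-1)R(x+1),$$
where
$$B_1=\sum_{j=s}^e[4w(j)-L(j+1)R(j)-L(j)R(j-1)]-2\sum_{j=s}^{e-1}L(j)R(j+1),$$
$$B_2=\sum_{j=s}^ew(j)-2\sum_{j=s}^{e-1}L(j)R(j+1)+\sum_{j=s+1}^{e-1}L(j-1)R(j+1).$$
Rearranging,
$$\begin{aligned}B_1={}&2w(s)+2w(e)-L(s)R(s-1)-L(e+1)R(e)\\&+2\sum_{j=s}^{e-1}(L(j+1)-L(j))(R(j+1)-R(j)),\end{aligned}$$
and the last sum is nonpositive by Lemma 3.2. Finally,
$$B_2=\sum_{j=s}^el(j)l'(j)\ge\tfrac12L(s)l'(s)+\tfrac12l(e)R(e).\qquad\square$$

LEMMA 3.4. *If $e+1$ is isolated, then*
$$\alpha(e)+\alpha'(e+2)-L(e)R(e+2)\le(\lambda-1)(w(e)+w(e+2)).$$

PROOF. Set
$$a=\frac{L(e+1)}{L(e)}-1,\qquad t=\frac{l(e)}{L(e)},\qquad P=1-\lambda a-\frac t2,\qquad Q=\frac{L(e+2)}{L(e)}.$$
Let $P',Q'$ be the mirror quantities at $e+2$. After division by $L(e)R(e+2)$, the claim reads $PQ'+P'Q\le1$. Lemma 3.2 gives $a,t\ge0$, so $P\le1$, and it also gives $Q\ge\theta$.

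Since $e+1\notin S$, Lemma 2.1(a) yields
$$L(e+2)-L(e+1)\le(f(2)-f(1))L(e)+(f(3)-f(2))L(e-1)1_S(e-1).$$
That is, $Q\le\theta+f(3)+a+(f(2)-f(3))t$. For $0.4\le\theta<0.42$,
$$\theta+f(3)=\theta+\theta^2(1-\tfrac32\theta)\le\tfrac12,\qquad f(2)-f(3)=\theta(1-2\theta+\tfrac32\theta^2)\le\tfrac\theta2.$$
Hence $Q+\theta P\le\theta+\frac12$. As $P\le1$, this implies $Q\le1-P/2$. The same bounds hold for $P',Q'$.

If $P,P'\ge0$, then $PQ'+P'Q\le P+P'-PP'\le1$. If $P<0$, then $PQ'+P'Q\le\theta P+Q\le1$. The case $P'<0$ is symmetric. □

PROOF OF PROPOSITION 3.1. A site of $[1,N]\setminus S$ joins $S$ at rate at most $1$, and cannot do so if it is adjacent to another gas. The resulting gain in $\Xi$ is bounded by Lemma 3.3. It remains to pay for the terms $\alpha$ and $\alpha'$.

Let $e$ be the right end of a block. Then $e+1$ is vacant, and $\alpha(e)\le\lambda w(e)$ by Lemma 3.2. There are three cases, in each of which we use (3.1).

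(i) Suppose $e+2$ is vacant. Arrivals at $e+1$ remove $e$ from $S$ at rate $b\ge\lambda$, which pays for $\alpha(e)$.

(ii) Suppose $e+2$ holds another gas. Arrivals at $e+1$ remove $e$ at rate at least $b/2\ge\lambda-1$. In addition, the term $w(e+1)$ is missing from the gain. We have $L(e+1)\ge L(e)$, and $R(e+1)\ge R(e)$ by Lemma 2.1(a). So $w(e+1)\ge w(e)$, and $\alpha(e)$ is again paid for.

(iii) Suppose $e+2\in S$. Arrivals at $e+1$ remove each of $e$ and $e+2$ at rate $b/2\ge\lambda-1$, and Lemma 3.4 applies.

Left ends are treated in the same way. A site used in (ii) is adjacent to only one block, so no term is used twice. □

**4. Drift estimates.** From now on we assume the hypotheses of Theorem 1.3, with $c_0\le1$ and $\varepsilon$ small. Put $\delta=p_1-p_2$ and $\Lambda=\log(1/\varepsilon)$. Constants $c,C$ do not depend on $\varepsilon,\delta$ or $r$, and $o(1)$ terms tend to $0$ with $\varepsilon$, uniformly in $\delta$ and $r$.

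4.1. *Construction.* Rescale time so that reactions occur at rate $1$. Give each edge a rate one Poisson process of *rings*, indexed by $\mathbb R$. Each ring carries two independent *marks* with law $(p_i)$, one for each endpoint. If $r>0$, give each site a Poisson process of *arrivals* with rate $1/r$.

Every site has a *type* in $\{1,2,3\}$, the type of a vacant site being the gas that will fill it. When an edge rings, and its endpoints are occupied and of different types, both become vacant and take the marks as their new types. A vacant site is filled at its next arrival, or at once if $r=0$. Let $\Omega$ be the generator.

Let $\sigma(x)=1,-1,0$ according as $x$ has type $1,2,3$, and put $u=(1-\sigma)/2$. Let $\kappa(x)$ and $v(x)$ be the indicators that $x$ has type $3$ and that $x$ is vacant. Let $D_{xy}$ be the indicator that $x$ and $y$ have different types. Set $\mathcal A\phi(x)=\frac12\sum_{y\sim x}(\phi(y)-\phi(x))$, with semigroup $P_t$ and kernel $P_t(x,y)$.

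If $x$ and $y$ are occupied, the edge $\{x,y\}$ contributes $D_{xy}(\delta-\sigma(x))$ to $\Omega\sigma(x)$. Checking the possible pairs of types, we get

$$(4.1)\qquad\begin{aligned}\Omega\sigma(x)={}&\mathcal A\sigma(x)-\frac12\sum_{y\sim x}[\sigma(x)\kappa(y)+\sigma(y)\kappa(x)]\\&+\delta\sum_{y\sim x}D_{xy}+O\Big(\sum_{|y-x|\le1}v(y)\Big).\end{aligned}$$

4.2. *The dual and the time scales.* Let $A_t$ be the symmetric exclusion process with jump rate $1/2$ across each edge, in which each adjacent pair of particles is annihilated at rate $1/2$. Let $\mathcal G$ be its generator and $\sigma_A=\prod_{x\in A}\sigma(x)$.

In the model with $\varepsilon=\delta=r=0$, an edge $\{x,y\}$ with $x\in A$, $y\notin A$ contributes $\frac12(\sigma_{A\cup\{y\}\setminus\{x\}}-\sigma_A)$ to $\Omega\sigma_A$. An edge contained in $A$ contributes $\frac12(\sigma_{A\setminus\{x,y\}}-\sigma_A)$. Thus $A_t$ is dual to that model. For our process and $|A|\le3$,

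$$(4.2)\qquad|\Omega\sigma_A-\mathcal G\sigma_\cdot(A)|\le C\varepsilon+C\sum_{\operatorname{dist}(y,A)\le1}(\kappa(y)+v(y)).$$

Let $\mathcal A^0$ be the generator $\mathcal A$ on $\mathbb Z^d\setminus\{0\}$, with jumps to $0$ suppressed. Then
$$g(z)=\sum_{x\sim0}(2d-\mathcal A^0)^{-1}(x,z),\qquad z\ne0,$$
is a probability distribution with exponential tails. Define weights on three-point sets by
$$q(A)=\frac12\sum_{y\sim0}\ \sum_{z\notin\{0,y\}}g(z)1\{A=\{0,y,z\}\}.$$
With $e_1$ the first unit vector, let
$$\gamma(t)=\sum_Aq(A)P_A(|A_t|=3),\qquad\gamma_2(t)=P_{\{0,e_1\}}(|A_t|=2).$$

LEMMA 4.1. *Let $t\ge2$. If $d=2$, then $\gamma(t)\ge c(\log t)^{-3}$ and $\gamma_2(t)\le C/\log t$. If $d\ge3$, then $\gamma(t)\ge c$.*

PROOF. Three independent walks with generator $\mathcal A$, killed at their first collision, form an exclusion process killed at rate $1$ per adjacent pair. For $A_t$ this rate is $1/2$. So $P_A(|A_t|=3)$ is at least the probability that the independent walks do not collide by time $t$. For $d=2$, Proposition 1.3 of [5] states that this probability is asymptotic to a positive multiple of $(\log t)^{-3}$. For $d\ge3$ it is bounded below, by transience.

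For a pair in the plane, the number of visits to adjacency and the total time spent adjacent before annihilation have exponential tails. By the classical return time estimate, an excursion from adjacency lasts longer than $\sqrt t$ with probability at most $C/\log t$. This gives the bound on $\gamma_2$. □

We can therefore fix $\tau$ so that

$$(4.3)\qquad\Lambda^{-11}\le\varepsilon\tau\le\Lambda^{-7}\qquad\text{and}\qquad\gamma(\tau/2)\le2\gamma(\tau).$$

Otherwise, repeated halving of $\varepsilon^{-1}\Lambda^{-7}$ would give $\gamma(0)\ge c\Lambda^4\Lambda^{-3}$, whereas $\gamma(0)\le d$. Put
$$T=\frac1{2\varepsilon\gamma(\tau)},\qquad L=\lceil\sqrt T\rceil,\qquad\tau'=\varepsilon^{-1/4},\qquad\bar u=P_{\tau/2}u.$$
By Lemma 4.1 and (1.1),

$$(4.4)\qquad c\le\varepsilon T\le C\Lambda^3\qquad\text{and}\qquad|\delta|\,T\gamma_2(\tau')\le Cc_0.$$

4.3. *Correctors.* Define the following functions of the types:
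$$\Gamma(y)=\kappa(y)\sum_zg(z)\sigma(y+z),\qquad\Phi_a(y)=\sum_Aq(A)E_A\,\sigma_{y+A_a},$$
$$J_a(y)=\sum_{x\sim y}E_{\{x,y\}}(1-\sigma_{A_a}),$$
$$V=-2u-\Gamma+\varepsilon\int_0^\tau\Phi_a\,da,\qquad\bar J=\int_0^{\tau'}J_a\,da.$$
Note that $\sum_{x\sim y}D_{xy}\le J_0(y)$ and $0\le J_a\le4d\gamma_2(a)$. Our errors will be measured by
$$\rho(y)=\varepsilon\tau(\varepsilon+\kappa(y))+v(y)+\kappa(y)\sum_{0<|z-y|\le\Lambda^2}\kappa(z).$$

Call a deterministic symmetric kernel $k\ge0$ *admissible* if $\sum_zk(z)\le C$ and $\sum_{|z|>L/4}k(z)=O(\varepsilon^j)$ for every $j$. In the stirring construction, each particle of $A_t$ follows a random walk until it is annihilated. Since $L^2/\tau\ge c\Lambda^7$, the laws of these walks up to time $\tau$ give admissible kernels, as does $g$.

We write $\langle\phi,\psi\rangle=\sum_y\phi(y)\psi(y)$ and $|\nabla\phi|(y)=\sum_{x\sim y}|\phi(x)-\phi(y)|$.

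LEMMA 4.2. *There is an admissible $k$ such that, for all finitely supported $\phi\ge0$,*

$$(4.5)\qquad\begin{aligned}\Omega\langle\phi,V\rangle\le{}&-2\langle\mathcal A\phi,u\rangle-\frac2T\langle\phi,\bar u-6\bar u^2\rangle+|\delta|\langle\phi,J_0\rangle\\&+C\varepsilon\sqrt\tau\,\|\nabla\phi\|_1+C\langle|\nabla\phi|,\kappa\rangle+\langle\phi,k*\rho\rangle,\end{aligned}$$

*and*

$$(4.6)\qquad\Omega\bar J\le-J_0+4d\gamma_2(\tau')+\tau'\,k*(\varepsilon+\kappa+v).$$

PROOF. Average (4.2) over the law of the dual at time $a$ and integrate in $a$. For pairs this gives (4.6). For triples it gives

$$(4.7)\qquad\Big|\,\Omega\,\varepsilon\int_0^\tau\Phi_a\,da-\varepsilon(\Phi_\tau-\Phi_0)\Big|\le k*\rho.$$

Next, for $z\ne0$, we compute $\Omega[\kappa(0)\sigma(z)]$, up to errors from vacancies within distance $1$ of $\{0,z\}$. There are three kinds of edges.

- An edge $\{0,y\}$ with $y\ne z$ contributes $D_{0y}(\varepsilon-\kappa(0))\sigma(z)$, which equals
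$$-\kappa(0)\sigma(z)+\frac\varepsilon2(\sigma(z)-\sigma_{\{0,y,z\}})+O(\kappa(0)\kappa(y)+\varepsilon\kappa(0)+\varepsilon\kappa(y)).$$
- The edge $\{0,z\}$, if $z\sim0$, contributes $-\kappa(0)\sigma(z)+O(\varepsilon^2)$.
- An edge $\{z,z'\}$ with $z'\ne0$ contributes
$$\tfrac12\kappa(0)(\sigma(z')-\sigma(z))+O(\kappa(0)(\varepsilon+\kappa(z)+\kappa(z'))).$$

The main terms containing $\kappa(0)$ add up to $\kappa(0)(\mathcal A^0-2d)\sigma(z)$. Summing against $g$ and translating, we obtain

$$(4.8)\qquad\Omega\Gamma(y)=-\kappa(y)\sum_{x\sim y}\sigma(x)+\varepsilon\sum_zg'(z)\sigma(y+z)-\varepsilon\Phi_0(y)+O(k*\rho(y)).$$

Here $g'(z)=\frac12g(z)\,\#\{y\sim0:y\ne z\}$ has total mass $\gamma(0)$.

We will use repeatedly that, for bounded $H$,

$$(4.9)\qquad|\langle\phi,H(\cdot+z)\rangle-\langle\phi,H\rangle|\le C|z|\,\|\nabla\phi\|_1\|H\|_\infty.$$

When (4.1) is summed against $\phi$, its second term becomes $-\sum_y\phi(y)\kappa(y)\sum_{x\sim y}\sigma(x)$, up to $C\langle|\nabla\phi|,\kappa\rangle$. In $\Omega\langle\phi,V\rangle$ this is canceled by the first term of (4.8). The terms $\Phi_0$ in (4.7) and (4.8) also cancel. So, up to the second line of (4.5),
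$$\Omega\langle\phi,V\rangle\le-2\langle\mathcal A\phi,u\rangle+|\delta|\langle\phi,J_0\rangle+\varepsilon\langle\phi,\Phi_\tau-\gamma(0)\sigma\rangle.$$

To estimate the last term, observe that for $|A|\le3$,
$$\sigma_A\le1-2\sum_{x\in A}u(x)+4\sum_{\{x,x'\}\subset A}u(x)u(x').$$
For the linear part, we have $\sum_Aq(A)E_A|A_\tau|=\gamma(0)+2\gamma(\tau)$.

For the quadratic part, suppress annihilation after time $\tau/2$, which can only increase it. Proposition VIII.1.7 of [12] says that the mean of a bounded symmetric positive definite function of two symmetric exclusion particles is at most its mean for two independent walks. We apply it to $u(x)u(x')$, for each pair of stirring particles. Given $|A_{\tau/2}|=3$, the conditional mean of the sum over pairs in $A_\tau$ is then at most
$$\sum_{\{x,x'\}\subset A_{\tau/2}}\bar u(x)\bar u(x')\le\sum_{x\in A_{\tau/2}}\bar u(x)^2.$$
All mean displacements are $O(\sqrt\tau)$, so (4.9) gives
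$$\langle\phi,\Phi_\tau-\gamma(0)\sigma\rangle\le-4\gamma(\tau)\langle\phi,\bar u\rangle+12\gamma(\tau/2)\langle\phi,\bar u^2\rangle+C\sqrt\tau\,\|\nabla\phi\|_1.$$
Now use (4.3) and the definition of $T$. □

**5. Proof of Theorem 1.3.** Let $B(a)=[-aL,aL]^d\cap\mathbb Z^d$. We use blocks of duration $NT$ and radius about $ML$, where the integers $N,M$ do not depend on $\varepsilon$. Let $\ell=C_d\Lambda^2$, where $C_d$ is specified in Section 6. Call a box *young* at time $s$ if each of its sites of type $3$ received a mark $3$ during $(s-2\ell,s]$. Put
$$\mathcal E=L^{-d}\sum_{y\in B(M+1)}\Big(\kappa_0(y)+\kappa_{NT}(y)+\int_0^{NT}\rho_s(y)\,ds\Big).$$
The first key result says that gas $3$ and the vacancies remain sparse.

PROPOSITION 5.1. *Fix $N,M$. There is an event $H$ with $P(H^c)\le C/\Lambda$, determined by the rings, marks and arrivals in $B(M+4)\times[-NT-1,NT]$, with the following property. If $H$ occurs and $B(M+2)$ is young at time $0$, then $\mathcal E\le1/\Lambda$ and $B(M+3)$ is young at time $NT$.*

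The second says that $\bar u$ is nearly a supersolution of a logistic reaction–diffusion equation. Let $G(a)=13a-6a^2$, which on $[0,1]$ is nonnegative, increasing and $13$-Lipschitz. Given $R$, let $\pi$ be the product of the measure $T^{-1}dt+\delta_{NT}$ on $[0,NT]$ with $L^{-d}$ times counting measure on $B(R)$. Its total mass is bounded above and below. A subscript $(i,n)$ will denote translation by $iLe_1$ in space and $nNT$ in time.

PROPOSITION 5.2. *Fix $N,R$ and $\eta>0$. If $M$ is large and $c_0$ is small, then for all small $\varepsilon$ there are random variables $Y\ge0$ and $\mathrm{Err}(t,x)\ge0$ with the following properties.*

(a) *For $0\le t\le NT$ and $x\in B(R)$,*
$$\bar u_t(x)\ge e^{-12t/T}P_t\bar u_0(x)+\frac1T\int_0^te^{-12(t-s)/T}P_{t-s}G(\bar u_s)(x)\,ds-\mathrm{Err}(t,x).$$

(b) *If $Y\le\Lambda$ and $\mathcal E\le1/\Lambda$, then $\int\mathrm{Err}\,d\pi\le\eta$.*

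(c) *$E\prod_{(i,n)\in S}Y_{i,n}\le1$ for each finite $S\subset\mathbb Z\times\mathbb Z_+$ in which sites with the same $n$ are more than $2M+8$ apart.*

Assuming these results, we first prove a growth lemma. Let $I_i=iLe_1+[0,L)^d$.

LEMMA 5.3. *There are $N,R,\eta$ and $b\in(0,1/4)$ such that the following holds for small $\varepsilon$. If Proposition 5.2(a) holds with $\int\mathrm{Err}\,d\pi\le\eta$, and $\sum_{I_0}u_0\ge bL^d$, then $\sum_{I_j}u_{NT}\ge bL^d$ for $j=\pm1$.*

PROOF. Choose $0\le u'\le u_01_{I_0}$ with total mass $bL^d$. Let $w_t=\beta(t)P_{t+\tau/2}u'$, where
$$\beta(t)=e^{-12t/T}\quad(t\le T),\qquad\beta(t)=e^{-12+(t-T)/(2T)}\quad(t\ge T).$$
By the central limit theorem, $\sum_{I_j}w_{NT}\ge cN^{-d/2}e^{N/2}bL^d$. Fix $N$ so that this is at least $3bL^d$. For $T\le t\le NT$ we have $w_t\le Ce^{N/2}b$. Fix $b<1/4$ so that this is at most $1/12$.

Then $0\le w\le1$, $w_0\le\bar u_0$ and
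$$\partial_tw\le\mathcal Aw+(G(w)-12w)/T.$$
So $w$ satisfies the reverse of the inequality in Proposition 5.2(a), with no error term.

Given $\eta$, fix $R$ so that $\sum_{x\notin B(R)}w_t(x)\le\eta L^d$ for $t\le NT$. Let $m(t)=L^{-d}\sum_x(w_t-\bar u_t)^+(x)$. Subtracting the two integral inequalities, we find
$$m(t)\le\eta+L^{-d}\sum_{x\in B(R)}\mathrm{Err}(t,x)+\frac{13}T\int_0^tm(s)\,ds.$$
Gronwall's inequality gives $m(NT)\le C\eta$, where $C$ depends only on $N$. Take $\eta$ so that $C\eta\le b$. Then $\sum_{I_j}\bar u_{NT}\ge2bL^d$. Replacing $\bar u$ by $u$ changes this sum by at most $C\sqrt\tau L^{d-1}=o(L^d)$. □

PROOF OF THEOREM 1.3. Choose $N,R,\eta,b$ by Lemma 5.3, and then $M,c_0$ by Proposition 5.2. Start with no vacancies, and with gases $1$ and $2$ in one of the two checkerboard patterns, chosen at random.

Call $(i,n)$ *good* if at time $nNT$ we have $\sum_{I_i}u\ge bL^d$ and $iLe_1+B(M+2)$ is young. All sites $(i,0)$ are good. Call $(i,n)$ *open* if $H_{i,n}$ occurs and $Y_{i,n}\le\Lambda$. By the three results above, if $(i,n)$ is good and open, then $(i\pm1,n+1)$ are good.

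Any finite $S$ contains a subset $S'$ with $|S'|\ge|S|/C$ whose sites are more than $2M+8$ apart in the supremum norm. If all sites of $S'$ are closed, then either $H_{i,n}$ fails for at least half of them, or $Y_{i,n}>\Lambda$ for at least half of them. Use independence in the first case, and Proposition 5.2(c) with Markov's inequality in the second. This gives
$$P(\text{all sites of }S\text{ are closed})\le2^{|S'|+1}(C/\Lambda)^{|S'|/2}\le\zeta^{|S|},$$
where $\zeta\to0$ as $\varepsilon\to0$.

Toom's stability theorem [16], for the oriented percolation rule, states the following. If the last bound holds for every finite $S$, then each site is joined to level $0$ by an open oriented path with a probability that tends to $1$ as $\zeta\to0$, uniformly in the site. Hence $(0,n)$ is good with probability at least $9/10$ for all $n$. The same holds with gases $1$ and $2$ exchanged.

Let $\mu$ be a limit point of the Cesàro averages of the laws at times $nNT$. It is translation invariant, and by the Feller property it is invariant under the evolution for time $NT$. It gives mass at most $1/10$ to each of the states poisoned by gas $1$ and gas $2$. Youth shows that it gives mass at most $1/10+C\varepsilon\ell$ to the state poisoned by gas $3$.

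Remove these three atoms, normalize, and average the evolved laws over times in $[0,NT]$. The result is translation invariant and stationary. Since the poisoned states are traps, it gives them no mass. Lemma 1.4 completes the proof. □

**6. Proof of Proposition 5.1.** Call a ring *defective* if it carries a mark $3$, or if an edge sharing an endpoint with its edge (possibly the same edge) rang during the preceding $\varepsilon$ units of time. Let $j_0=d+3$. In this section a *cube* is a lattice cube of side $m=4j_0+2$. We take $C_d=m^d+3j_0+1$ in the definition of $\ell$.

Let $\bar\kappa_s(y)$ be the indicator that $y$ received a mark $3$ in $(s-4\ell,s]$. Let $\bar v_s(y)$ be the indicator that an edge at $y$ rang in $(s-\varepsilon,s]$ and $y$ has had no arrival since. Set $\bar v=0$ if $r=0$. Define $\bar{\mathcal E}$ like $\mathcal E$, with $\bar\kappa,\bar v$ in place of $\kappa,v$.

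Let $H$ be the event that the following hold in $B(M+3)\times[-NT,NT]$.

(H1) Each edge rings in every time interval of length $\Lambda^2$. If $r>0$, each site has an arrival in every interval of length $\varepsilon$.

(H2) In each interval of length $2\ell$, the edges meeting any given cube have at most $j_0$ defective rings.

(H3) $\bar{\mathcal E}\le1/\Lambda$.

*Step* 1. We bound $P(H^c)$. The space–time volume of the region is at most $\varepsilon^{-d-1}$. Since $r\le\varepsilon^2$, (H1) fails with probability $O(\varepsilon^j)$ for every $j$.

For (H2), superpose the rings on the edges within distance $1$ of a cube. In an interval of length $4\ell$ there are at most $C\Lambda^2$ of them, except with probability $e^{-c\Lambda^2}$. Successive gaps and marks are independent, and each ring has probability at most $C\varepsilon$ of carrying a mark $3$ or following a gap shorter than $\varepsilon$. So the chance of more than $j_0$ defective rings is at most $(C\varepsilon\Lambda^2)^{j_0}$. A union bound shows that (H2) fails with probability $O(\varepsilon)$.

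For (H3), we have $E\bar\kappa_s(y)\le C\varepsilon\Lambda^2$ and $E\bar v_s(y)\le2dr$, and $E\bar\kappa_s(y)\bar\kappa_s(z)\le C\varepsilon^2\Lambda^4$ for $y\ne z$. By (4.3) and (4.4),
$$E\bar{\mathcal E}\le C\varepsilon\Lambda^2+CT(\varepsilon\tau\cdot\varepsilon\Lambda^2+\varepsilon^2\Lambda^{4+2d})\le C\Lambda^{-2}.$$
Thus $P(H^c)\le C/\Lambda$.

*Step* 2. Assume $H$. By (H1), $v\le\bar v$, and neither endpoint is vacant at a ring that is not defective. Suppose that a cube $U\subset B(M+3)$ has more than $2j_0$ sites not of type $3$ at a time $s\in[0,NT-\ell]$. We claim that $U$ is free of type $3$ at some time in $[s,s+\ell]$.

By (H2), at most $2j_0$ changes to type $3$ occur in $U$ during this interval, so $U$ always contains a site of another type. Divide the interval into $C_d$ pieces of length $\Lambda^2$. At least $m^d+2j_0+1$ pieces contain no defective ring on an edge meeting $U$. Suppose $U$ contains type $3$ at the start of such a piece. Then some edge of $U$ joins type $3$ to another type, and this edge rings during the piece. So the number of sites of type $3$ in $U$ strictly decreases over the piece. This can happen at most $m^d+2j_0$ times, and the claim follows.

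*Step* 3. Call a cube *clean* if it has at most $2j_0$ sites of type $3$. A cube shares more than $4j_0$ sites with each of its unit translates. Therefore, if it is clean at time $s$, then it and its unit translates in $B(M+3)$ are each free of type $3$ at some time in $[s,s+\ell]$. By (H2) they are clean at time $s+\ell$.

If $B(M+2)$ is young at time $0$, its cubes are then clean, by (H2). By induction, each of them is free of type $3$ at some time in each interval $[j\ell,(j+1)\ell]\subset[0,NT]$. Together with youth at time $0$, this gives $\kappa\le\bar\kappa$ on $B(M+2)\times[0,NT]$. Hence $\mathcal E\le\bar{\mathcal E}\le1/\Lambda$.

For $j\ge CL$ the same statement holds for all cubes in $B(M+3)$. Since $L\ell=o(T)$, this box is young at time $NT$. □

**7. Proof of Proposition 5.2.** In this section $C$ may depend on $N$ and $R$, but not on $M$ or $c_0$. The $o(1)$ terms are deterministic and may depend on $M$.

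*Step* 1. *Test functions.* Fix $(t,x)\in[0,NT]\times B(R)$. Let $\chi:\mathbb R^d\to[0,1]$ be smooth and supported in $[-1,1]^d$, with $\chi(0)=1$. For $0\le s\le t$ put $a_s=t-s+\tau$ and
$$\phi^0_s(y)=e^{-12(t-s)/T}P_{t-s+\tau/2}(x,y),\qquad\phi_s(y)=\chi\Big(\frac y{ML}\Big)\phi_s^0(y).$$
Standard heat kernel bounds give $\|\phi_s\|_\infty\le Ca_s^{-d/2}$ and

$$(7.1)\qquad\|\phi_s\|_1\le1,\qquad\|\nabla\phi_s\|_1\le Ca_s^{-1/2},\qquad\|\partial_s\phi_s\|_1\le Ca_s^{-1}.$$

By symmetry of the kernel, (7.1) also holds if we fix $y$ and sum over $x$. Since $(\partial_s+\mathcal A-12/T)\phi^0_s=0$, the product rule and the smoothness of $\chi$ give

$$(7.2)\qquad\int_0^t\|(\partial_s+\mathcal A-12/T)\phi_s\|_1\,ds\le\frac CM,\qquad\|\phi_s-\phi_s^0\|_1\le\frac CM.$$

Let $h=\Lambda^{1/2}$. Since $T/\tau\le C\Lambda^{14}$, Lemma 4.1 implies

$$(7.3)\qquad\int_0^ta_s^{-1}ds\le C\log\Lambda\qquad\text{and}\qquad h\gamma_2(\tau')\int_0^ta_s^{-d/2}ds=o(1).$$

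For $d=2$ the second bound uses $\gamma_2(\tau')\le C/\Lambda$. For $d\ge3$ the integral itself is $O(\tau^{-1/2})$.

*Step* 2. *The martingales.* The function $V(y)$ is a linear combination of monomials of degree at most $3$ in the variables $\sigma,\kappa$. Enlarging $k$, we may assume that the monomials involving a site $z$ have total absolute coefficient at most $k(z-y)$. Let $\tilde\phi_s=k*\phi_s$.

Types change only at reactions, and a reaction on $\{y,z\}$ requires $D_{yz}=1$. Consequently the sum of the squared jumps of $\langle\phi_s,V\rangle$, weighted by their rates, is at most $\frac12C_1a_s^{-d/2}\langle\tilde\phi_s,J_0\rangle$ for a constant $C_1$. Define
$$\psi_s=|\delta|\phi_s+C_1h\,a_s^{-d/2}\tilde\phi_s,\qquad X_s=\langle\phi_s,V\rangle+\langle\psi_s,\bar J\rangle,$$
where $V$ and $\bar J$ are evaluated at time $s$. For small $\varepsilon$,

$$(7.4)\qquad\|\psi_s\|_1\le\varepsilon^{3/4},\qquad\|\psi_s\|_\infty\le\varepsilon^{3/4}a_s^{-1},\qquad\|\partial_s\psi_s\|_1\le\varepsilon^{3/4}a_s^{-1}.$$

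The first bound also holds for the sum over $x$. The weighted sum of the squared jumps of $\langle\psi_s,\bar J\rangle$ is at most $C\tau'^2\|\psi_s\|_1\|\psi_s\|_\infty\le C\varepsilon/a_s$.

Obtain $X'$ from $X$ by deleting every monomial that involves a site outside $B(M+1)$. The kernels are admissible, so $X-X'$ and $(\partial_s+\Omega)(X-X')$ are $O(\varepsilon^j)$ for every $j$. The jump bounds remain valid for $X'$, since they were obtained monomial by monomial. Let
$$Z^{t,x}=\exp\Big(h(X'_t-X'_0)-\int_0^te^{-hX'_s}(\partial_s+\Omega)e^{hX'_s}\,ds\Big).$$
This is the terminal value of a positive martingale with mean one. Let $Y$ be the average of $Z^{t,x}$ with respect to the normalized measure $\pi$.

Martingales attached to sites $(i,n)$ and $(i',n)$ with $|i-i'|>2M+8$ have finite variation and no common jumps. Their products are therefore martingales, for any choice of the points $(t,x)$. Different values of $n$ are handled by successive conditioning. Averaging over the points proves (c).

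*Step* 3. *The drift.* The jumps of $hX'$ are $o(1)$, and $e^y-1-y\le y^2$ for $|y|\le1$. Hence
$$X_t-X_0\le\frac{\log Z^{t,x}}h+\int_0^t\Big[(\partial_s+\Omega)X_s+C_1h\,a_s^{-d/2}\langle\tilde\phi_s,J_0\rangle\Big]ds+o(1).$$
Insert Lemma 4.2. By the choice of $\psi$, the three terms containing $J_0$ cancel. The deterministic errors are bounded as follows, using (4.3), (4.4) and (7.1)–(7.4).

- The gradient term in (4.5) contributes at most $C\varepsilon\sqrt{\tau T}=o(1)$. By (4.9), the same bound covers the replacement of $T^{-1}\langle\phi_s,u_s\rangle$ by $T^{-1}\langle\phi_s,\bar u_s\rangle$.
- Replacing $(\partial_s+\mathcal A)\phi_s$ by $12\phi_s/T$ costs $C/M$.
- The term $4d\gamma_2(\tau')\int_0^t\|\psi_s\|_1ds$ is at most $Cc_0+o(1)$.
- The time derivatives of $\phi_s$ and $\psi_s$, paired with $\varepsilon\int_0^\tau\Phi_a\,da$ and $\bar J$, contribute at most $C(\varepsilon\tau+\varepsilon^{1/2})\log\Lambda=o(1)$.

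Moreover, $|\Gamma|\le\kappa$, so $|X_s+2\langle\phi_s,u_s\rangle|\le\langle\phi_s,\kappa_s\rangle+o(1)$. Since $12\bar u+\bar u-6\bar u^2=G(\bar u)$, we arrive at

$$(7.5)\qquad\langle\phi_t,u_t\rangle\ge\langle\phi_0,u_0\rangle+\frac1T\int_0^t\langle\phi_s,G(\bar u_s)\rangle\,ds-\mathrm{Err}(t,x),$$

where
$$\mathrm{Err}(t,x)=\frac{\log^+Z^{t,x}}h+\frac CM+Cc_0+o(1)+CW(t,x)$$
and
$$\begin{aligned}W(t,x)={}&\langle\phi_0,\kappa_0\rangle+\langle\phi_t,\kappa_t\rangle+\int_0^t\langle|\nabla\phi_s|+|\partial_s\phi_s|,\kappa_s\rangle\,ds\\&+\int_0^t\big[\langle\phi_s,k*\rho_s\rangle+\tau'\langle\psi_s,k*(\varepsilon+\kappa_s+v_s)\rangle\big]\,ds.\end{aligned}$$

By (7.2) we may replace $\phi$ by $\phi^0$ in the three main terms of (7.5), at cost $C/M$. We may then replace $P_{t-s+\tau/2}$ by $P_{t-s}$ in the integral, at cost
$$\frac CT\int_0^{NT}\min\{1,\tau/a\}\,da=o(1).$$
Absorbing these costs into $\mathrm{Err}$ proves (a).

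*Step* 4. *Averaging.* Sum $W(t,x)$ over $x$, using the versions of (7.1) and (7.4) for such sums. Sites outside $B(M+1)$ contribute $o(1)$ to $\int W\,d\pi$, by admissibility. Apart from the term that already involves $\rho_s$, the time integrals carry $\kappa_s$ with coefficients at most $C\tau^{-1/2}$, $C/T$ or $C\varepsilon^{1/2}$. Each of these is smaller than the coefficient $\varepsilon\tau$ in $\rho$. Likewise $\varepsilon^{1/2}(\varepsilon+v)\le\rho$. Therefore
$$\int W\,d\pi\le C\mathcal E+o(1).$$
By Jensen's inequality, $\int\log^+Z^{t,x}\,d\pi\le C\log(1+Y)$. So if $Y\le\Lambda$ and $\mathcal E\le1/\Lambda$, then
$$\int\mathrm{Err}\,d\pi\le\frac CM+Cc_0+o(1).$$
Taking $M$ large, $c_0$ small and then $\varepsilon$ small proves (b). □
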